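# Superbosonization equals the generalized Hubbard–Stratonovich transformation, by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg, Sommers and Guhr proved that the superbosonization formula and the generalized Hubbard–Stratonovich transformation are equivalent. We give an elementary proof, for all three symmetry classes at once and with all constants. It is an integration by parts on the torus, which works because

$$(1-s)^{2\theta-1}\bigl(1+(\theta-1)s\bigr)=1-\theta s+O(s^3).$$

No matrix Bessel functions, Jack polynomials, Selberg integral or Carlson theorem are used.

## 1. Known results and what is new

Both formulas turn an integral over rectangular supermatrices into one over square supermatrices. Superbosonization [LSZ, So] integrates the fermion–fermion block over a circular ensemble. The generalized Hubbard–Stratonovich transformation [G, KGG] instead applies a power of the Sekiguchi-type operator

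$$D=\frac1{\Delta(z)}\det\Bigl[z_j^{d-k}\partial_j+\theta(d-k)z_j^{d-k-1}\Bigr]_{j,k=1}^d,\qquad \Delta(z)=\prod_{j<k}(z_j-z_k),$$

in the eigenvalues of that block, and evaluates at $0$. Here $\theta=2/\beta$, where $\beta\in\{1,2,4\}$ is the Dyson index.

Write $P=z_1\cdots z_d$. On the torus $z_j=e^{i\varphi_j}$, put

$$\langle g\rangle=\int_{[0,2\pi]^d}g\,|\Delta|^{2\theta}\prod_j\frac{d\varphi_j}{2\pi}.$$

The heart of the equivalence theorem [KSG, Theorem 6.1] is the following identity. For $\theta=2/\beta$ it is their equation (6.1), up to a phase convention for $|\Delta|$.

**Theorem 1.** *Let $\theta\ge\frac12$ and let $m\ge0$ be an integer. If $f$ is symmetric and holomorphic near the closed unit polydisc, then*

$$\langle P^{-m}f\rangle=\lambda_m\,(D^mf)(0),\qquad 
\lambda_m=\prod_{j=1}^d\frac{\Gamma(1+j\theta)}{\Gamma(1+\theta)\,\Gamma(m+1+(j-1)\theta)}.$$

**Previous proofs.**

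- The proof in [KSG, Appendix C] expands $f$ in matrix Bessel functions and uses their eigenvalue equation for $D$, following [KGG]. Invariance of the circular ensembles then reduces the claim to one integral. That integral is evaluated in their Appendix A by the Laguerre–Selberg integral and two applications of Carlson's theorem. I know of no later proof written out for all three classes.
- For $\beta=1,2$, a simplified form of the Hubbard–Stratonovich distribution allows a residue calculation [G, KGG, BA]. As [KSG, §5] notes, this does not cover $\beta=4$.
- The superbosonization formula itself has several proofs: [LSZ, So] and, in the unitary class, [BA, AS]. To get the equivalence from them, one must still connect $D$ to the matrix integral.
- Theorem 1 can also be deduced from the theory of Jack polynomials, which diagonalize Sekiguchi's operators [Se] and are orthogonal on the torus [M, Chapter VI]. So I do not claim the identity as new, even for general $\theta$.

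**What is new** is the proof in Section 2. It works directly from the determinant defining $D$ and needs no eigenfunction expansion. The formal symmetry of Sekiguchi's operators is known. Here it is read off from the Taylor identity in the abstract, and Theorem 1 follows by a recursion in $m$.

Section 3 deduces the full equivalence. It holds pointwise in the remaining variables, so the Schwartz hypothesis of [KSG] is not needed. That section also proves the nilpotent shift of the contour, which [KSG] attribute to analytic continuation.

Sections 2 and 3 are the whole proof. Two supplements follow. Section 4 checks that both formulas equal the original rectangular integral. The appendix rederives the classical normalization $\langle1\rangle$ of the circular ensembles by the same method.

## 2. Proof of Theorem 1

Put

$$b(s)=\prod_{j=0}^{d-1}(s+j\theta),\qquad p=1+\theta(d-1).$$

The $(j,k)$ entry of the determinant sends $z_j^s$ to $(s+\theta(d-k))\,z_j^{s-1}z_j^{d-k}$. Since $\Delta=\det[z_j^{d-k}]$, we get, for any local branch,

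$$DP^s=b(s)P^{s-1}.\tag{1}$$

Let $[t]$ denote the coefficient of $t_1\cdots t_d$ in a Taylor expansion at $t=0$. The same entry sends $g(z_j)$ to the coefficient of $t_j$ in $(z_j+\theta t_j)^{d-k}g(z_j+t_j)$. Expanding the determinant therefore gives

$$Df(z)=[t]\;f(z+t)\,\frac{\Delta(z+\theta t)}{\Delta(z)}.\tag{2}$$

This is an infinitesimal analogue of the way Macdonald writes his difference operators [M, VI.3].

If $f$ is symmetric and holomorphic, the numerator $[t]\,f(z+t)\Delta(z+\theta t)$ is antisymmetric in $z$, hence divisible by $\Delta$. So $Df$ is again symmetric and holomorphic.

The formal transpose of an operator $\sum_I c_I\partial_I$ is $h\mapsto\sum_I(-1)^{|I|}\partial_I(c_Ih)$.

**Lemma 1.** *Locally away from $\Delta=0$, for holomorphic $g$,*

$$D^{\mathsf T}(\Delta^{2\theta}g)=(-1)^d\Delta^{2\theta}Dg.$$

*Proof.* The transpose of $f\mapsto[t]\,R(z,t)f(z+t)$ is $h\mapsto[t]\,R(z-t,t)h(z-t)$, as one sees by expanding $R$ in its second argument.

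Put $s_{jk}=(t_j-t_k)/(z_j-z_k)$, so that $\Delta(z+vt)=\Delta(z)\prod_{j<k}(1+vs_{jk})$ for any scalar $v$. Then (2) gives

$$D^{\mathsf T}(\Delta^{2\theta}g)=\Delta^{2\theta}\,[t]\;g(z-t)\prod_{j<k}(1-s_{jk})^{2\theta-1}\bigl(1+(\theta-1)s_{jk}\bigr).$$

Each factor is $1-\theta s_{jk}+O(s_{jk}^3)$, because its quadratic coefficient is

$$\binom{2\theta-1}{2}-(2\theta-1)(\theta-1)=0.$$

Every monomial of $(t_j-t_k)^3$ contains $t_j^2$ or $t_k^2$, so the remainders do not contribute to $[t]$. We may therefore replace the product by $\Delta(z-\theta t)/\Delta(z)$. Now change $t$ to $-t$ and use (2). ∎

For real $u$, consider Sekiguchi's operator

$$S_u=P^{1-u}DP^u=\Delta^{-1}\det\bigl[z_j^{d-k}(z_j\partial_j+u+\theta(d-k))\bigr].$$

It acts on functions on the torus through $z_j\partial_j=-i\,\partial/\partial\varphi_j$.

**Lemma 2.** *For $\theta\ge\frac12$ and every $C^d$ function $g$ on the torus,*

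$$\langle S_ug\rangle=b(u)\langle g\rangle.$$

*Proof.* Write $\langle g\rangle=\int gw\,dz_1\cdots dz_d$, with $w=(2\pi i)^{-d}|\Delta|^{2\theta}/P$. On the torus $|z_j-z_k|^2=-(z_j-z_k)^2/(z_jz_k)$. Thus, locally away from $\Delta=0$, $w$ is a constant times $\Delta^{2\theta}P^{-p}$. Lemma 1 and (1) give

$$S_u^{\mathsf T}w=P^uD^{\mathsf T}(P^{1-u}w)=(-1)^d\,b(1-u-p)\,w=b(u)\,w.$$

If $\theta>d+1$, the function $|\Delta|^{2\theta}/\Delta=\overline\Delta\,(|\Delta|^2)^{\theta-1}$ is $C^d$ on the whole torus. Integration by parts then has no boundary terms and proves the lemma.

The coefficients of $\Delta S_u$ are polynomials in $z$ and $\theta$. Also, $|\Delta|^{2\theta}/\Delta$ is bounded, locally uniformly in $\operatorname{Re}\theta\ge\frac12$. So both sides of the lemma are holomorphic for $\operatorname{Re}\theta>\frac12$ and continuous for $\operatorname{Re}\theta\ge\frac12$. The identity theorem finishes the proof. ∎

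*Proof of Theorem 1.* Lemma 2 with $u=m$ and $g=P^{-m}f$ reads

$$\langle P^{-(m-1)}Df\rangle=b(m)\,\langle P^{-m}f\rangle .$$

Iterating,

$$b(1)\cdots b(m)\,\langle P^{-m}f\rangle=\langle D^mf\rangle=(D^mf)(0)\,\langle1\rangle .$$

The last step holds because the weight is invariant under $z\mapsto e^{i\alpha}z$, so all Taylor terms of positive degree integrate to zero. Finally,

$$b(1)\cdots b(m)=\prod_{j=0}^{d-1}\frac{\Gamma(m+1+j\theta)}{\Gamma(1+j\theta)},\qquad
\langle1\rangle=\frac{\Gamma(1+d\theta)}{\Gamma(1+\theta)^d}.$$

The second formula is Dyson's normalization, proved in the appendix from Lemma 2. The quotient $\langle1\rangle/(b(1)\cdots b(m))$ is $\lambda_m$. ∎

## 3. The equivalence theorem

### 3.1 The two formulas

We recall the setting of [KSG, §§4–5]. Fix integers $a\ge c\ge0$ and $d\ge1$. (For $d=0$ the two formulas are identical.) Let $\eta,\eta^*$ be $c\times d$ matrices of Grassmann generators. In the table, a semicolon stacks blocks vertically.

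| $\beta$ | $\gamma_1,\gamma_2$ | $H$ ($d\times d$ matrices) | $\mathcal U$ | $\sigma$ | $\sigma^\dagger$ |
|---|---|---|---|---|---|
| 1 | 2, 1 | quaternion Hermitian | $\mathrm{USp}(2d)$ | $(\eta,\eta^*)$ | $(\eta^\dagger;-\eta^T)$ |
| 2 | 1, 1 | complex Hermitian | $\mathrm U(d)$ | $\eta$ | $\eta^\dagger$ |
| 4 | 1, 2 | real symmetric | $\mathrm O(d)$ | $(\eta;\eta^*)$ | $(\eta^\dagger,-\eta^T)$ |

Quaternions are written as complex $2\times2$ blocks, and $\operatorname{diag}z$ repeats each entry $\gamma_1$ times. Set

$$\theta=\frac2\beta,\qquad \gamma=\gamma_1\gamma_2,\qquad m=a-c,\qquad 
\kappa=\frac{m+1}{\gamma_1}+\frac{d-1}{\gamma_2}=\frac{m+p}{\gamma_1}.$$

Let $J=H+iH$. Let $N$ be the polynomial on $J$ with $N^{\gamma_1}=\det$ and $N(1)=1$; for $\beta=1$ it is a Pfaffian. With $\mu$ the normalized Haar measure, put

$$h^\natural(z)=\int_{\mathcal U}h(U\operatorname{diag}z\;U^\dagger)\,d\mu(U).$$

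This function is symmetric in $z$. Note that $N(U\operatorname{diag}z\;U^\dagger)=P$.

The circular ensemble is the compact manifold $\mathcal C=\exp(iH)$ of unitary elements of $J$, with the measure

$$\int h\,d\nu=\langle h^\natural\rangle.$$

Dyson's classical eigenvalue formula [Dy; F, Chapter 2] says that this is its invariant measure. In particular, $\nu$ is preserved by $y\mapsto gyg$ for $g\in\mathcal C$.

The integrand is

$$\Phi(x,\sigma,y)=F(\rho)\,e^{-\varepsilon\operatorname{Str}\rho},\qquad 
\rho=\begin{pmatrix}x&\sigma\\-\sigma^\dagger&y\end{pmatrix}.$$

Here $y\in J$, and $x$ is a positive definite $c\times c$ matrix over $\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. The matrix $n=\sigma^\dagger x^{-1}\sigma$ has the symmetry of $J$ and even nilpotent entries. We have $\operatorname{Sdet}\rho=\det x/\det(y+n)$.

The superbosonization formula [KSG, Theorem 4.1] and the Hubbard–Stratonovich formula [KSG, Theorem 5.1, last line] are the integrals, against the flat measure $d[\eta]\,d[x]$, of

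$$I_{\rm SB}=C\int_{\mathcal C}\Phi(x,\sigma,y)\,\operatorname{Sdet}^\kappa\!\rho\;d_{\mathcal C}[y],$$

$$I_{\rm HS}=\widetilde C\,{\det}^\kappa x\int_H\frac{\delta(r)}{|\Delta(r)|^{2\theta}}\bigl((-1)^dD_r\bigr)^m\,\Phi(x,\sigma,y-n)\,d[y].$$

In eigenvalue–angle coordinates, with eigenvalues $r_j$ and $z_j=e^{i\varphi_j}$ respectively, the measures are

$$d[y]=\mathrm{FU}\,|\Delta(r)|^{2\theta}\,dr\,d\mu(U),$$

$$d_{\mathcal C}[y]=\mathrm{FU}\prod_{j<k}\bigl(\operatorname{sgn}(\varphi_j-\varphi_k)(z_j-z_k)\bigr)^{2\theta}\prod_j\frac{dz_j}{2\pi i}\,d\mu(U).$$

Here $0\le\varphi_j<2\pi$, and $\det^\kappa y$ means $\prod_je^{i\gamma_1\kappa\varphi_j}$. The constants of [KSG], with their common factor called $K$, are

$$\mathrm{FU}=\prod_{j=1}^d\frac{\pi^{\theta(j-1)}\Gamma(1+\theta)}{\Gamma(1+j\theta)},\qquad
\widetilde C=\frac K{\mathrm{FU}},\qquad
C=(-1)^{md}K\prod_{j=1}^d\frac{\Gamma(m+1+(j-1)\theta)}{i^{2\theta(j-1)}\pi^{\theta(j-1)}},$$

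$$K=K_0\,\gamma^{-cd}(2\pi\gamma_1)^{-md},\qquad 
K_0=\gamma^{\beta ac/2}\prod_{j=m+1}^a\frac{\pi^{\beta j/2}}{\Gamma(\beta j/2)}.$$

As in [KSG, §5], the Vandermonde factors in $I_{\rm HS}$ cancel, and the $U$-integral is done before setting $r=0$. Thus, by definition,

$$I_{\rm HS}=(-1)^{md}K\,{\det}^\kappa x\;(D^mf)(0),\qquad f=\Phi(x,\sigma,\cdot-n)^\natural.\tag{3}$$

**Theorem 2 (equivalence).** *Let $\beta\in\{1,2,4\}$ and fix $x>0$. Suppose the Grassmann coefficients of $\Phi$ are holomorphic in $y$ near the operator-norm ball $\{y\in J:\|y\|\le1\}$. Then $I_{\rm SB}=I_{\rm HS}$.*

*In particular, if this hypothesis holds for all $x>0$ and either formula converges, then both converge and they are equal.*

This covers the analytic Schwartz superfunctions of [KSG]. "Analytic" must mean holomorphic inside the contour, since for $c=0$, $d=1$ the statement is Cauchy's formula.

### 3.2 Proof

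We first justify the shift $y\to y-n$. The reason, as in [So], is that $\mathcal C$ has no boundary.

**Lemma 3.** *If $h$ is holomorphic near $\mathcal C$, then*

$$\int h(y+n)\Bigl(\frac{N(y+n)}{N(y)}\Bigr)^{-p}d\nu(y)=\int h\,d\nu .$$

*Proof.* Let $dy$ be a constant holomorphic volume form on $J$, and put $\omega=N^{-p}dy$. Since $2p$ is an integer, $\omega$ is defined up to sign.

For $g\in\mathcal C$, the map $y\mapsto gyg$ multiplies $N$ by $N(g)^2$. It multiplies $dy$ by $N(g)^{2p}$. Indeed, for $g=\operatorname{diag}z$ it scales the $j$th diagonal coordinate by $z_j^2$, and each of the $2\theta$ coordinates in position $j<k$ by $z_jz_k$.

These maps therefore preserve $\pm\omega$, and they carry $1$ to every point of $\mathcal C$. So $\pm\omega$ restricts on $\mathcal C$ to a nonzero constant times the invariant measure $\nu$. Pass to the double cover on which $\sqrt N$ is defined, and orient the preimage of $\mathcal C$ by $\omega$. Then $\int h\,d\nu$ is a fixed constant times the integral of $h\omega$ over this cycle.

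The form $h\omega$ is holomorphic of top degree, hence closed. By Stokes' theorem, its integral is unchanged when the cycle is translated by a small $A\in J$. This is the lemma with $A$ in place of $n$. Expand in powers of $A$ and substitute $A=n$. ∎

*Proof of Theorem 2.* We have

$$\operatorname{sgn}(\varphi_j-\varphi_k)(z_j-z_k)=i\,e^{i(\varphi_j+\varphi_k)/2}|z_j-z_k|.$$

Hence $d_{\mathcal C}[y]=\mathrm{FU}\,i^{\theta d(d-1)}\prod_je^{ip\varphi_j}\,d\nu$. Also,

$$\operatorname{Sdet}^\kappa\!\rho={\det}^\kappa x\,\prod_je^{-i(m+p)\varphi_j}\,\Bigl(\frac{N(y+n)}{N(y)}\Bigr)^{-m-p},$$

and the constants satisfy $C\cdot\mathrm{FU}\cdot i^{\theta d(d-1)}=(-1)^{md}K/\lambda_m$. Multiplying these together,

$$I_{\rm SB}=\frac{(-1)^{md}K}{\lambda_m}\,{\det}^\kappa x\int\frac{\Phi(x,\sigma,y)}{N(y+n)^m}\Bigl(\frac{N(y+n)}{N(y)}\Bigr)^{-p}d\nu(y).$$

Apply Lemma 3 to each Grassmann coefficient of $h(y)=\Phi(x,\sigma,y-n)N(y)^{-m}$. The integral becomes $\langle P^{-m}f\rangle$, which equals $\lambda_m(D^mf)(0)$ by Theorem 1. The result is (3). ∎

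*Remark.* [KSG] also write their formula with $D$ acting on the delta function, and with a Wick rotation that scales $\eta,\eta^*$ by $e^{i\psi/2}$ and $y$ by $e^{i\psi}$. Lemma 1 is the rule that moves $D$ onto $\Phi$. The rotation multiplies the Berezin integral by $e^{i\psi cd}$ and $(D^mf)(0)$ by $e^{i\psi md}$, and they divide out these factors. Their own proof of equivalence uses the form (3).

## 4. Supplement: the common value

Theorem 2 does not assume that either formula is correct. For completeness, we show that both are. The argument is that of Sommers [So], with Theorem 1 supplying the constant and the link to $D$.

Let $X$ be a $c\times a$ matrix over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Build $\xi$ from $a\times d$ matrices of generators $\chi,\chi^*$, just as $\sigma$ is built from $\eta,\eta^*$. Normalize each pair by $\int\chi^*\chi\,d\chi\,d\chi^*=1/2\pi$. The rectangular integral of [KSG] is

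$$W=\iint\Phi\bigl(XX^\dagger/\gamma,\;X\xi/\gamma,\;-\xi^\dagger\xi/\gamma\bigr)\,d[\chi]\,d[X].$$

Assume, in addition, that the coefficients of $\Phi$ and their $y$-derivatives at $y=0$ are continuous, bounded and rapidly decreasing in $x$. Then $W$ converges.

**Corollary.** $\displaystyle W=\iint I_{\rm HS}\,d[\eta]\,d[x]=\iint I_{\rm SB}\,d[\eta]\,d[x]$.

*Proof.* First let $\xi_0$ be built from $m\times d$ matrices of generators, and put $B_0=-\xi_0^\dagger\xi_0/\gamma$. We claim that for holomorphic $G$,

$$\int G(B_0)\,d[\chi_0]=(-2\pi\gamma_1)^{-md}\,(D^mG^\natural)(0).\tag{4}$$

Both sides see only the Taylor terms of degree $md$, so it suffices to take $G(y)=e^{\operatorname{tr}Ay}$ with $A\in J$. Both sides are then polynomials in $A$, so we may take $A\in\mathcal C=\exp(iH)$.

The left side is a Gaussian Berezin integral, equal to $(-2\pi)^{-md}N(A)^m$. On the right, Theorem 1 gives

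$$(D^mG^\natural)(0)=\lambda_m^{-1}\int e^{\operatorname{tr}Ay}N(y)^{-m}\,d\nu(y).$$

The substitution $y\mapsto A^{-1/2}yA^{-1/2}$ shows that this is $N(A)^m$ times its value at $A=1$. That value is $\gamma_1^{md}$, because column operations in the determinant give $De^{\gamma_1\sum z_j}=\gamma_1^de^{\gamma_1\sum z_j}$. This proves (4).

The inner integral in $W$ is invariant under $X\mapsto XU$ for $U$ in $\mathrm O(a)$, $\mathrm U(a)$ or $\mathrm{USp}(2a)$, since $\xi\mapsto U^{-1}\xi$ preserves $d[\chi]$. So we may evaluate it at $X=(\sqrt{\gamma x},0)$, where $x=XX^\dagger/\gamma$.

Split $\xi=(\xi_1;\xi_0)$ accordingly and put $\sigma=\sqrt{x/\gamma}\,\xi_1$. The integrand becomes $\Phi(x,\sigma,B_0-n)$. The linear change from $\xi_1$ to $\sigma$ contributes the factor $\gamma^{-cd}\det^{d/\gamma_2}x$.

By the classical Wishart Jacobian [F, Chapter 3], $d[X]$ pushes forward to $K_0\det^{\kappa-d/\gamma_2}x\;d[x]$. Applying (4) now gives the integral of (3), and Theorem 2 gives the second equality. ∎

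## Appendix: Dyson's normalization from Lemma 2

The value of $Z_d=\langle1\rangle$ is classical, due to Dyson, Gunson and Wilson; see [Dy; F, Chapter 4]. We derive it to show that no Selberg-type evaluation is hidden in the proof. The pattern, a recurrence followed by a limit, is that of Aomoto [Ao].

Put $Q=\prod_j|1-z_j|^2$ and $M(s)=\langle Q^s\rangle$. Then $M(0)=Z_d$. Rotating the last of $d+1$ variables to $1$ shows that $M(\theta)=Z_{d+1}$.

By (2), $D$ commutes with a common translation of all the $z_j$. So (1) gives

$$D\prod_j(z_j-1)^v=b(v)\prod_j(z_j-1)^{v-1}.$$

Let $s>d+1$ and $g=Q^{s-1}\prod_j(1-z_j^{-1})$. Locally, $P^sQ^s$ and $P^sg$ are constant multiples of $\prod_j(z_j-1)^v$, with $v=2s$ and $v=2s-1$ respectively. Hence

$$S_sQ^s=b(2s)\,\overline g,\qquad S_sg=b(2s-1)\,Q^{s-1}.$$

The substitution $z\mapsto\overline z$ shows that $\langle\overline g\rangle=\langle g\rangle$. Two applications of Lemma 2 give

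$$b(s)^2M(s)=b(2s)\,b(2s-1)\,M(s-1).$$

By analyticity and continuity, this holds for all $s\ge1$. The function

$$E(s)=\prod_{j=0}^{d-1}\frac{\Gamma(1+2s+j\theta)}{\Gamma(1+s+j\theta)^2}$$

satisfies the same recurrence. So $M/E$ has period $1$ on $[0,\infty)$.

As $k\to\infty$, the probability measures proportional to $Q^k|\Delta|^{2\theta}$ concentrate where $Q$ is near its maximum $4^d$. Thus $M(k+\theta)/M(k)\to4^{d\theta}$. By Stirling's formula, $E(k+\theta)/E(k)$ has the same limit. Periodicity now gives

$$\frac{Z_{d+1}}{Z_d}=\frac{E(\theta)}{E(0)}=\frac{\Gamma(1+(d+1)\theta)}{\Gamma(1+\theta)\,\Gamma(1+d\theta)}.$$

Since $Z_1=1$, we obtain $Z_d=\Gamma(1+d\theta)/\Gamma(1+\theta)^d$. ∎
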